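\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{enumitem}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue},urlcolor={black}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\TTd}{\mathbb T^d}
\newcommand{\TND}{\mathbb T_N^d}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}}

\title[Pathological Large Deviations of the KMP Process]{An Elementary Proof of the Pathological Large Deviations of the KMP Process}
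\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heydecker has shown that the Kipnis--Marchioro--Presutti process on the discrete torus can, at finite large deviation cost, form a singularity in dimension $d=1$, jump infinitely often in $d=2$, and follow any trajectory with a positive lower bound in $d\ge3$. We give a short, self-contained proof, which uses the linearity of the dynamics to separate finitely many atoms of energy from an equilibrium background. It needs no tilted dynamics, replacement lemma or skeleton equation. The constants are explicit, and in $d=2$ the jump sizes need only be summable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction \& Main Results}

The Kipnis--Marchioro--Presutti (KMP) process \cite{KMP} models heat conduction by random exchanges of energy between neighbouring sites of a lattice. Its typical behaviour on large scales is the heat equation $\partial_tu=\frac12\Delta u$. Bertini, Gabrielli and Lebowitz \cite{BGL} derived a candidate rate function for the deviations from this behaviour, which charges $\frac12\int u^2|\nabla H|^2\,dt\,dx$ for a solution of
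\begin{equation}\label{eq:FP}
\partial_tu=\tfrac12\Delta u-\nabla\cdot(u^2\nabla H).
\end{equation}
The main result of Heydecker \cite[Theorem 2]{H} is that much wilder trajectories also have finite cost. His proof first establishes the lower bound of \cite{BGL} for smooth positive paths, which is the bulk of the work, and then approximates each pathological trajectory by smooth paths of bounded cost.

The goal of this paper is to prove the same theorem without passing through smooth paths. On the lattice, a macroscopic amount of energy can sit on a single site, and the probability of putting it there, holding it and moving it can be estimated by hand.

\subsection{The KMP Process \& The Local Rate}

Fix $T>0$, and let $\TND=(N^{-1}\Z/\Z)^d\subset\TTd$, with $N\ge3$. A configuration is an element $\xi$ of $\Lambda_N:=[0,\infty)^{\TND}$. Each of the $dN^d$ nearest-neighbour edges $(x,y)$ is given an orientation and an independent Poisson clock of rate $N^2$, and each ring carries an independent \emph{mark} $p$, uniform on $[0,1]$. At a ring, $\xi$ is \emph{updated} to the configuration $\xi^{x,y,p}$ given by
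\begin{equation}\label{eq:update}
\xi^{x,y,p}(x)=p\big(\xi(x)+\xi(y)\big),\qquad \xi^{x,y,p}(y)=(1-p)\big(\xi(x)+\xi(y)\big),
\end{equation}
with all other energies unchanged. Let $\nu^N_\rho$ be the law of independent exponential energies of mean $\rho$. Throughout, $\rho\in(0,\infty)$ is fixed and $(\xi^N_t)_{t\in[0,T]}$ is the process started from $\nu^N_\rho$.

As in \cite{H}, the path space $\cX$ consists of the finite nonnegative measures $\Xi$ on $[0,T]\times\TTd$ whose time marginal is $e(\Xi)\,dt$ for a constant $e(\Xi)$, and carries the weak topology. If $\Xi=\xi_t(dx)\,dt$, we call $(\xi_t)$ a representative of $\Xi$. The empirical measures
\[
\pi^N(\xi^N_t):=\frac1{N^d}\sum_{x\in\TND}\xi^N_t(x)\,\delta_x
\]
represent a random element $\pi^N(\xi^N)$ of $\cX$. We define the \emph{local rate} of $\Xi\in\cX$ by
\begin{equation}\label{eq:rate}
R(\Xi):=-\inf_{\cU\ni\Xi}\ \liminf_{N\to\infty}\frac1{N^d}\log\PP\big(\pi^N(\xi^N)\in\cU\big),
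\end{equation}
where $\cU$ runs over the open neighbourhoods of $\Xi$.

\subsection{Statement of Results}

We prove \cite[Theorem 2]{H} in the following form.

\begin{theorem}[Pathological trajectories have finite rate]\label{thm:main}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $d=1$ and $t_0\in[0,T]$. There is $\Xi\in\cX$ with a weakly continuous representative $\xi$ such that $\xi_t$ has a smooth density for $t\ne t_0$, while $\xi_{t_0}=\rho\,dx+\delta_0$, and
\[
R(\Xi)\le\frac1\rho.
\]
\item Let $d=2$, let $t_k\in(0,T)$, $k\ge1$, be distinct, and let $\epsilon_k>0$ satisfy $\sum_k\epsilon_k<\infty$. There is $\Xi\in\cX$ with a c\`adl\`ag representative $\xi$ such that $\|\xi_{t_k}-\xi_{t_k-}\|_{\rm TV}=2\epsilon_k$ for every $k$, and
\[
R(\Xi)\le\frac1\rho\sum_k\epsilon_k+8T.
\]
\item Let $d\ge3$ and $c,M\in(0,\infty)$. Every $\Xi\in\cX$ with $e(\Xi)\le M$ and $\Xi\ge c\,dt\,dx$ satisfies
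\[
R(\Xi)\le\frac M\rho+\log\frac{\rho}{\min(c,\rho)}.
\]
\end{enumerate}
\end{theorem}

Part (ii) is stated in \cite{H} under the stronger hypothesis that $\sum_k\epsilon_k^\gamma<\infty$ for some $\gamma\in(0,1)$. In part (i), \cite{H} calls $\xi_{t_0}$ singular, in the sense that it has a nonzero singular part: the example there is $dx+\delta_{x_0}$. Remark \ref{rmk:singular} shows that the absolutely continuous part cannot be removed.

\subsection{An Overview of the Proof}

The update \eqref{eq:update} is linear in $\xi$. If we write the initial configuration as an equilibrium \emph{background} plus some extra energy, then the two parts evolve separately, under the same clocks and marks. The background stays flat. Since the equilibrium weights are exponential, an extra energy $mN^d$ costs a factor $e^{-mN^d/\rho}$ in probability wherever it is placed, so we may place it on finitely many sites. We then do one of three things with these atoms.

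\begin{itemize}
\item \emph{Hold them.} An atom stays in place if the $2d$ adjacent clocks do not ring, which has probability $e^{-2dTN^2}$.
\item \emph{Move them.} Any rearrangement of the atoms takes $O(N)$ updates. Forcing these to occur almost instantly, with almost the right marks, has probability $e^{-O(N\log N)}$.
\item \emph{Release them.} An atom which is left alone spreads out as the heat kernel. By reversibility, it also assembles along the time-reversed heat kernel.
\end{itemize}

At speed $N^d$, moving is free for $d\ge2$, while holding has finite cost for $d=2$ and is free for $d\ge3$. This gives (ii) and (iii). Releasing an atom at time $t_0$, in both directions of time, gives (i).

\subsection{Organisation of the Paper}

Section \ref{sec:prelim} records the elementary properties of the process and the path space. Section \ref{sec:atoms} proves the estimates for the background and the atoms, and Section \ref{sec:construction} deduces the three parts of Theorem \ref{thm:main}.

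\subsection{Literature Review \& Discussion}

\subsubsection{The Original Proof}

The only earlier proof of which we know is that of \cite{H}. The theorem and its setting are due to that work, from which we also take the picture of concentrated spikes moving over a flat background, and the use of lower semicontinuity to reduce to finitely many spikes and moves. In \cite{H} the spikes are smooth, and their cost is estimated through \eqref{eq:FP}. To turn that cost into a probability requires the lower bound \cite[Theorem 1]{H}, whose proof involves a truncated Girsanov tilt, one- and two-block estimates, an $L^2$ estimate, tightness, and uniqueness of measure-valued solutions to a truncated Fokker--Planck equation. That lower bound is a separate result of independent interest, which we neither use nor reprove.

Our example in $d=2$ differs from the one in \cite{H} by carrying atoms at all times. This does not conflict with the Moser--Trudinger argument of \cite[Section 1.3]{H}, which concerns limits of smooth paths of bounded cost, rather than the process itself.

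\subsubsection{Slow Sites \& Condensates}

Slowing down finitely many sites to produce Dirac masses, and hence a large deviation lower bound, goes back at least to Landim's work \cite{L} on totally asymmetric zero-range processes. See also \cite{CGP} for condensed states in the large deviations of the current, and \cite{SX} for hydrodynamics with slow sites. Holding an atom is an extreme case of this device. For the KMP process, linearity spares us a hydrodynamic limit for the slowed system.

\subsubsection{Linearity \& The Heat Flow}

The linear structure is made explicit by Barraquand and Casini \cite{BC}, who identify the KMP process with a stochastic flow of kernels. Convergence to the heat flow is not new: see \cite{FGHS} for the hydrodynamic limit of the KMP process, and \cite{S} for concentration of the related averaging process around its mean. Lemma \ref{lem:heat} gives a short proof of the one case we need. The absorption step in that proof is a Fourier version of the $H^{-1}$ computation behind \cite[Proposition 3.5]{H}. Producing a fluctuation by reversing its relaxation is the Onsager--Machlup principle; see \cite{MFT}.

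\section{Preliminaries}\label{sec:prelim}

\subsection{Formalities of the KMP Process}

We write $\|\xi\|_1:=\sum_x|\xi(x)|$, without normalisation, and $\one_x$ for the configuration with unit energy at $x$ and none elsewhere. The generator is
\[
\cL F(\xi)=N^2\sum_{(x,y)}\int_0^1\big[F(\xi^{x,y,p})-F(\xi)\big]\,dp.
\]
Initial data are always independent of the clocks and marks. We let $\cG$ be the $\sigma$-algebra generated by the clocks alone, that is, by the times and edges of the rings.

\medskip\noindent\textbf{Linearity.} If $\zeta_t$ and $\eta_t$ are driven by the same clocks and marks, then $\zeta_t+\eta_t$ is the KMP process started from $\zeta_0+\eta_0$. It also follows from \eqref{eq:update} that
\begin{equation}\label{eq:stability}
\|\xi^{x,y,p}-\eta^{x,y,p'}\|_1\le\|\xi-\eta\|_1+2|p-p'|\,\|\eta\|_1.
\end{equation}

\medskip\noindent\textbf{Invariant Measures.} Let $c>0$. Under $\nu^N_c$, the ratio $\xi(x)/(\xi(x)+\xi(y))$ is uniform, and independent of $\xi(x)+\xi(y)$ and the energies at the other sites. An update with a uniform mark resamples this ratio. Hence every single update preserves $\nu^N_c$, so that
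\begin{equation}\label{eq:quenched}
\text{if }\zeta_0\sim\nu^N_c,\text{ then for each $t$ the law of $\zeta_t$ given $\cG$ is }\nu^N_c.
\end{equation}
Moreover, the transition operator of an update is a conditional expectation, and so is self-adjoint in $L^2(\nu^N_c)$. The stationary process is therefore reversible, and
\begin{equation}\label{eq:reversible}
(\xi^N_{t_0},\xi^N_t)\text{ has the same law as }(\xi^N_0,\xi^N_{|t-t_0|}),\qquad t,t_0\in[0,T].
\end{equation}

\medskip\noindent\textbf{Adding Energy.} Let $0<c\le\rho$ and $\eta\in\Lambda_N$. For $\zeta\in\Lambda_N$, the density of $\nu^N_\rho$ at $\zeta+\eta$ is at least $\rho^{-N^d}e^{-\|\eta\|_1/\rho}e^{-\|\zeta\|_1/c}$. Thus, for all measurable $F\ge0$,
\begin{equation}\label{eq:shift}
\int F\,d\nu^N_\rho\ \ge\ \Big(\frac c\rho\Big)^{N^d}e^{-\|\eta\|_1/\rho}\int F(\zeta+\eta)\,\nu^N_c(d\zeta).
\end{equation}

\subsection{The Path Space}

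We write $\langle f,\mu\rangle=\int f\,d\mu$, and identify a constant $c$ with $c\,dt\,dx\in\cX$. The space $\cX$ is closed under addition, and addition is continuous. If $\Xi^n\to\Xi$, then every open neighbourhood of $\Xi$ is a neighbourhood of $\Xi^n$ for large $n$, and so
\begin{equation}\label{eq:lsc}
R(\Xi)\le\liminf_nR(\Xi^n).
\end{equation}

\section{Atoms over an Equilibrium Background}\label{sec:atoms}

\subsection{The Background}

We first show that the background stays flat, whatever the clocks do.

\begin{lemma}\label{lem:background}
Let $\zeta$ be the KMP process started from $\nu^N_c$, and let $\cV$ be an open neighbourhood of $c$ in $\cX$. There is $\kappa>0$ such that, for all large $N$,
\[
\PP\big(\pi^N(\zeta)\notin\cV\,\big|\,\cG\big)\le e^{-\kappa N^d}\qquad\text{almost surely.}
\]
\end{lemma}

\begin{proof}
Let $f\in C([0,T]\times\TTd)$ with $|f|\le1$, and set $X_t:=\sum_xf(t,x)(\zeta_t(x)/c-1)$. An exponential variable $Y$ of mean $1$ satisfies $\EE e^{z(Y-1)}=e^{-z}/(1-z)\le e^{z^2}$ for $|z|\le\frac12$. By Jensen's inequality and \eqref{eq:quenched}, for $|\theta|\le\frac12$,
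\[
\EE\Big[\exp\Big(\frac\theta T\int_0^TX_t\,dt\Big)\,\Big|\,\cG\Big]\le\frac1T\int_0^T\EE\big[e^{\theta X_t}\,\big|\,\cG\big]\,dt\le e^{\theta^2N^d}.
\]
For $\delta\in(0,1]$, Markov's inequality with $\theta=\pm\delta/2$ gives
\[
\PP\Big(\Big|\frac1{TN^d}\int_0^TX_t\,dt\Big|>\delta\,\Big|\,\cG\Big)\le2e^{-\delta^2N^d/4}.
\]
Now $\langle f,\pi^N(\zeta)-c\rangle=cN^{-d}\int_0^TX_t\,dt+o(1)$, where $o(1)$ is the deterministic error of a Riemann sum. Since $\cV$ contains a neighbourhood of $c$ defined by finitely many such $f$, a union bound concludes the proof.
\end{proof}

\subsection{Holding \& Moving Atoms}

\begin{lemma}\label{lem:transport}
Let $\eta,\eta'\in\Lambda_N$ have the same total energy, and be supported in a connected set $\Gamma\subset\TND$. Then some sequence of at most $2|\Gamma|$ updates turns $\eta$ into $\eta'$.
\end{lemma}

\begin{proof}
Choose a rooted spanning tree of $\Gamma$. In decreasing order of distance from the root, let each non-root site pass all its energy to its parent, using the mark $0$ or $1$. This takes both $\eta$ and $\eta'$ to the same configuration, in $|\Gamma|-1$ updates. The sequence for $\eta'$ can be retraced, because $\xi\mapsto\xi^{x,y,p}$ is undone by the update on the same edge with mark $\xi(x)/(\xi(x)+\xi(y))$, or with any mark if the denominator vanishes.
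\end{proof}

Let $S\subset\TTd$ be finite. We call $\mu\in\cX$ a \emph{step path on $S$ of energy $m$} if there are times $0=s_0<\dots<s_{n+1}=T$ and nonnegative measures $\mu^0,\dots,\mu^n$ on $S$, each of mass $m$, such that $\mu_t=\mu^j$ for $t\in[s_j,s_{j+1})$. The following is our main estimate. The bound does not depend on the number of steps.

\begin{proposition}[Lower bound for step paths]\label{prop:step}
Let $d\ge2$ and $0<c\le\rho$, and let $\mu$ be a step path on $S$ of energy $m$. Then
\[
R(c+\mu)\le\frac m\rho+\log\frac\rho c+\begin{cases}4T|S|,&d=2;\\0,&d\ge3.\end{cases}
\]
\end{proposition}

\begin{proof}
Given an open set $\cU\ni c+\mu$, choose open sets $\cV\ni c$ and $\cW\ni\mu$ with $\cV+\cW\subset\cU$. We take $N$ large throughout, and implicit constants may depend on $d$, $S$ and $\mu$. For $a\in S$, let $a_N\in\TND$ be a nearest site, and put
\[
S_N:=\{a_N:a\in S\},\qquad \eta^j:=N^d\sum_{a\in S}\mu^j(\{a\})\,\one_{a_N},
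\]
so that $\|\eta^j\|_1=mN^d$. Using the same clocks and marks, run a process $\zeta$ from $\nu^N_c$ and a process $\eta$ from $\eta^0$. By linearity and \eqref{eq:shift},
\begin{equation}\label{eq:split}
\PP\big(\pi^N(\xi^N)\in\cU\big)\ge\Big(\frac c\rho\Big)^{N^d}e^{-mN^d/\rho}\ \PP\big(\pi^N(\zeta)\in\cV,\ \pi^N(\eta)\in\cW\big).
\end{equation}

\step{1. Prescribing the Clocks and Marks.} Joining one point of $S_N$ to the others by shortest paths gives a connected set of $O(N)$ sites containing $S_N$. For $1\le j\le n$, Lemma \ref{lem:transport} therefore provides a list of $\ell_j=O(N)$ edges and marks which turns $\eta^{j-1}$ into $\eta^j$. Set $\ell:=\sum_j\ell_j=O(N)$, and introduce the disjoint windows $I_j:=[s_j,s_j+N^{-d-2})$, $1\le j\le n$. Let $A\in\cG$ be the event that
\begin{itemize}
\item during each $I_j$, the rings on the whole torus are exactly the $\ell_j$ listed edges, in the listed order;
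\item outside the windows, no edge with an endpoint in $S_N$ rings.
\end{itemize}
The number of rings in a window is Poisson with mean $d$, and their edges are independent and uniform among the $dN^d$ possibilities. At most $2d|S|$ edges meet $S_N$. By the independence of disjoint time intervals,
\begin{equation}\label{eq:PA}
\PP(A)\ge e^{-2d|S|TN^2}\prod_{j=1}^n\frac{e^{-d}N^{-d\ell_j}}{\ell_j!}\ge\exp\big(-2d|S|TN^2-O(N\log N)\big).
\end{equation}
Let $B\subset A$ be the event that, in addition, each of the $\ell$ rings in the windows has a mark within $N^{-2}$ of the listed one. Then
\begin{equation}\label{eq:PB}
\PP(B\,|\,A)\ge N^{-2\ell}=e^{-O(N\log N)}.
\end{equation}

\step{2. The Atoms Follow $\mu$.} On $B$, let $\tilde\eta$ be the evolution obtained from that of $\eta$ by replacing these $\ell$ marks with their listed values. Each window then turns $\eta^{j-1}$ into $\eta^j$, and each ring outside the windows involves two sites at which $\tilde\eta$ vanishes. Hence $\tilde\eta_t=\eta^j$ for all $t\in[s_j,s_{j+1})$ outside the windows. Applying \eqref{eq:stability} at every ring gives
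\[
\sup_{t\le T}\|\eta_t-\tilde\eta_t\|_1\le2\ell N^{-2}\,mN^d.
\]
Thus, on $B$, for every $f\in C([0,T]\times\TTd)$,
\[
|\langle f,\pi^N(\eta)-\mu\rangle|\le mT\max_{t\le T,\,a\in S}|f(t,a_N)-f(t,a)|+2m\|f\|_\infty\big(nN^{-d-2}+T\ell N^{-2}\big).
\]
The right-hand side is deterministic and tends to zero. For large $N$, we therefore have $\pi^N(\eta)\in\cW$ on $B$.

\step{3. Conclusion.} Since $A\in\cG$, Lemma \ref{lem:background} bounds $\PP(\pi^N(\zeta)\notin\cV\,|\,A)$ by $e^{-\kappa N^d}$. Together with Step 2, this yields
\[
\PP\big(\pi^N(\zeta)\in\cV,\ \pi^N(\eta)\in\cW\big)\ge\PP(A)\big(\PP(B\,|\,A)-e^{-\kappa N^d}\big).
\]
As $d\ge2$, we have $N\log N=o(N^d)$. By \eqref{eq:PA} and \eqref{eq:PB}, the right-hand side is therefore at least $\exp(-2d|S|TN^2-O(N\log N))$. Substituting into \eqref{eq:split} proves the claim.
\end{proof}

\subsection{Releasing an Atom}

In this subsection $d=1$. For $k\in\Z$ and $w\in\Lambda_N$, we write $e_k(x):=e^{2\pi ikx}$ and $\hat w(k):=\sum_xw(x)e_k(x)$.

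\begin{lemma}\label{lem:heat}
Let $w_t$ be the KMP process on $\TT_N$ started from $\one_0$. For every $k\in\Z$,
\[
\lim_{N\to\infty}\int_0^T\EE\big|\hat w_t(k)-e^{-2\pi^2k^2t}\big|^2\,dt=0.
\]
\end{lemma}

\begin{proof}
Let $-N/2<k\le N/2$ and $\lambda_k:=2N^2\sin^2(\pi k/N)\ge8k^2$. An update moves the energy $J=(1-p)w(x)-pw(y)$ from $x$ to $y$. It thus changes $\hat w(k)$ by $J(e_k(y)-e_k(x))$, where $N^2|e_k(y)-e_k(x)|^2=2\lambda_k$. Since $\int_0^1J\,dp=\frac12(w(x)-w(y))$, we find
\[
\cL\hat w(k)=-\lambda_k\hat w(k),\qquad \cL|\hat w(k)|^2=2\lambda_k\big(q(w)-|\hat w(k)|^2\big),
\]
where
\begin{equation}\label{eq:q}
q(w):=\sum_{(x,y)}\int_0^1J^2\,dp=\sum_{(x,y)}\frac{w(x)^2-w(x)w(y)+w(y)^2}3\le\frac23\sum_xw(x)^2.
\end{equation}
Hence $\EE\hat w_t(k)=e^{-\lambda_kt}$, and the variance $V_k(t):=\EE|\hat w_t(k)|^2-e^{-2\lambda_kt}$ solves
\[
V_k'(t)=2\lambda_k\big(\EE q(w_t)-V_k(t)\big).
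\]
For $k\neq0$, we integrate and use $V_k(T)\ge0=V_k(0)$ to get
\begin{equation}\label{eq:VQ}
\int_0^TV_k(t)\,dt\le Q:=\int_0^T\EE q(w_t)\,dt.
\end{equation}
The same holds for $k=0$, because $V_0=0$. Note that $Q\le T$, since $\|w_t\|_1=1$. By \eqref{eq:q}, Parseval's identity and \eqref{eq:VQ},
\[
Q\le\frac2{3N}\sum_{-N/2<k\le N/2}\int_0^T\big(V_k(t)+e^{-2\lambda_kt}\big)\,dt\le\frac23Q+\frac2{3N}\Big(T+\sum_{k\ne0}\frac1{16k^2}\Big).
\]
Therefore $Q\le2(T+1)/N$. The lemma follows from \eqref{eq:VQ}, since $\lambda_k\to2\pi^2k^2$ for fixed $k$.
\end{proof}

\section{Construction of Pathological Trajectories}\label{sec:construction}

\subsection{Dimension $d=1$: Formation of an Atom}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $h_s:=\sum_{k\in\Z}e^{-2\pi^2k^2s}e_k$, $s>0$, be the heat kernel on $\TT$, and let $\Xi$ be represented by
\[
\xi_t:=(\rho+h_{|t-t_0|})\,dx\quad(t\ne t_0),\qquad \xi_{t_0}:=\rho\,dx+\delta_0.
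\]
This path is weakly continuous, has constant energy, and is smooth away from $t_0$.

The event $D:=\{\xi^N_{t_0}(0)\ge N\}$ has probability $e^{-N/\rho}$. Given $D$, the configuration $\xi^N_{t_0}-N\one_0$ has law $\nu^N_\rho$, because the exponential distribution is memoryless. By \eqref{eq:reversible} and linearity, the law of $\xi^N_t$ given $D$ is that of $\zeta_s+Nw_s$, where $s=|t-t_0|$, $\zeta_s\sim\nu^N_\rho$, and $w$ is as in Lemma \ref{lem:heat}. For $|k|<N$, the variable $\langle e_k,\pi^N(\zeta_s)\rangle$ has mean $\langle e_k,\rho\,dx\rangle$ and variance $\rho^2/N$. Hence, for every fixed $k$,
\[
\EE\Big[\int_0^T\big|\langle e_k,\pi^N(\xi^N_t)-\xi_t\rangle\big|^2dt\,\Big|\,D\Big]\le\frac{2T\rho^2}N+4\int_0^T\EE\big|\hat w_s(k)-e^{-2\pi^2k^2s}\big|^2ds\longrightarrow0.
\]
The case $k=0$ controls the total energy, and the functions $g(t)e_k(x)$ with $g$ continuous span a dense subspace of $C([0,T]\times\TT;\mathbb C)$. It follows that $\PP(\pi^N(\xi^N)\in\cU\,|\,D)\to1$ for every open $\cU\ni\Xi$, and so $R(\Xi)\le1/\rho$.
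\end{proof}

\begin{remark}\label{rmk:singular}
If $\Xi$ has a weakly continuous representative for which $\xi_{t_0}$ and $dx$ are mutually singular, then $R(\Xi)=\infty$. Indeed, for any $L>0$ there is a continuous $f\ge0$ with $\langle f,\xi_{t_0}\rangle\le1$ and $f=L$ on a set of Lebesgue measure at least $\frac12$. If $g$ is a continuous probability density on $[0,T]$ supported close enough to $t_0$, then $\cU:=\{\Xi':\langle g\otimes f,\Xi'\rangle<2\}$ is a neighbourhood of $\Xi$. Markov's and Jensen's inequalities and stationarity give
\[
\PP\big(\pi^N(\xi^N)\in\cU\big)\le e^{2N}\,\EE e^{-\sum_xf(x)\xi^N_0(x)}=e^{2N}\prod_x(1+\rho f(x))^{-1}.
\]
Thus $R(\Xi)\ge\frac12\log(1+\rho L)-2$ for every $L$.
\end{remark}

\subsection{Dimension $d=2$: Infinitely Many Jumps}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Fix distinct points $a,b\in\TT^2$. Put $m:=\sum_k\epsilon_k$ and $F(t):=\sum_{k:\,t_k\le t}\epsilon_k$, and let $\Xi$ be represented by
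\[
\xi_t:=\rho\,dx+(m-F(t))\,\delta_a+F(t)\,\delta_b.
\]
This path is c\`adl\`ag, even in total variation, and $\xi_{t_k}-\xi_{t_k-}=\epsilon_k(\delta_b-\delta_a)$ has norm $2\epsilon_k$. Define $\Xi^n$ in the same way, keeping only the terms $k\le n$ in $F$ and leaving $m$ unchanged. Then $\Xi^n\to\Xi$, and $\Xi^n-\rho$ is a step path on $\{a,b\}$ of energy $m$. Proposition \ref{prop:step} with $c=\rho$ gives $R(\Xi^n)\le m/\rho+8T$, and \eqref{eq:lsc} gives the same bound for $\Xi$.
\end{proof}

\subsection{Dimension $d\ge3$: Arbitrary Trajectories}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Replacing $c$ by $\min(c,\rho)$, we may assume that $c\le\rho$. The measure $\mu:=\Xi-c$ belongs to $\cX$, and has energy $m\le M$. Partition $[0,T]$ into $n$ equal intervals $I$, and $\TTd$ into $n^d$ equal cubes $C$, with centres $x_C$. Define $\mu^{(n)}$ by spreading the mass $\mu(I\times C)$ uniformly over $I\times\{x_C\}$, for each $I$ and $C$. Since $\mu$ has time marginal $m\,dt$, this is a step path of energy $m$, and Proposition \ref{prop:step} gives
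\[
R(c+\mu^{(n)})\le\frac M\rho+\log\frac\rho c.
\]
By the uniform continuity of test functions, $c+\mu^{(n)}\to\Xi$, and \eqref{eq:lsc} completes the proof.
\end{proof}

\end{document}
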